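\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ov}{\overline}
\newcommand{\cf}{\mathcal F}
\newcommand{\cp}{\mathcal P}
\newcommand{\cc}{\mathcal C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}_{\Gamma}}
\newcommand{\Det}{\operatorname{det}_{\Gamma}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\begin{document}

\title[Ihara's zeta function for periodic graphs, by counting]
{Ihara's zeta function for periodic graphs\\ and its amenable
approximation, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C25, 11M41; Secondary 05C38, 43A07}
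\keywords{Periodic graphs, Ihara zeta function, Euler product,
determinant formula, amenable groups, approximation by finite graphs}

\begin{abstract}
We give short proofs of the two principal results in a paper of Guido,
Isola and Lapidus on the Ihara zeta function of a periodic graph. Their
approximation theorem for amenable actions is obtained by comparing two
Euler products factor by factor. The argument uses no operators, gives
an explicit error term, and works wherever the Euler product converges
absolutely in the unit disc. The determinant formula, first proved by
Clair and Mokhtari-Sharghi, is obtained from an inclusion--exclusion on
the last edge of a closed path.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The Ihara zeta function of a finite graph is an Euler product over its
prime cycles. By the work of Ihara \cite{Ihara}, Hashimoto \cite{Hashi}
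and Bass \cite{Bass}, its reciprocal is, up to an elementary factor,
the determinant of a deformed Laplacian. Further proofs can be found in
\cite{StTe,KoSu,Kempton} and, for regular graphs, in \cite{Ranga}.

Clair and Mokhtari-Sharghi \cite{ClMS1} carried both the definition and
the determinant formula over to periodic graphs, and in \cite{ClMS2}
they approximated the resulting function by means of finite quotients.
Grigorchuk and \.Zuk \cite{GrZu} asked about approximation in the
amenable case. Guido, Isola and Lapidus \cite{GIL} reproved the
determinant formula with an analytic determinant on von Neumann
algebras, and used it to show that the normalized zeta functions of an
amenable exhaustion converge to that of the graph. Later, Lenz,
Pogorzelski and Schmidt \cite{LPS} placed both results in the theory of
measure graphs. There the zeta function is the exponential of a series
of averaged path counts, and approximation follows from its continuity
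under weak convergence.

Our aim is to reduce each of the two results, \cite[Theorems 4.1 and
6.6]{GIL}, to one elementary count. (We follow the numbering of the
arXiv version of \cite{GIL}.)

For the approximation theorem, we never leave the Euler product. The
zeta function of a finite subgraph $K$ has the same factors as that of
the periodic graph, and only the exponents differ: they count the
translates of a cycle which fit inside $K$. A single inequality,
Lemma \ref{lem:translates}, compares the exponents and proves the
theorem. Neither the determinant formula, nor traces, nor the expansion
in closed paths, nor a theory of graph limits is needed. If $d$ is the
maximal degree, we obtain convergence at least for $|u|<1/(d-1)$, a
radius more than twice that of \cite{GIL}. The idea of viewing the
exponents as average multiplicities of cycles appears in
\cite{GILfractal}, where it serves to define a zeta function for
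self-similar graphs.

For the determinant formula, the proofs through the edge matrix are
short for finite graphs, but in the periodic case they need product
rules for the determinant. We use no such rule, and no edge space. Our
argument is closest to that of Stark and Terras \cite{StTe}, adapted in
\cite{GILsimple} to free cofinite actions on simple graphs. From it we
borrow the recurrence for proper paths and the use of the logarithmic
derivative. That proof goes on to count paths with tails, to solve a
recurrence for their number, and to sum an auxiliary sequence of
operators. We replace these steps by one inclusion--exclusion,
Lemma \ref{lem:rec}\,$(ii)$. The resulting identity is equivalent to
the tail recurrence, but already displays the derivative of the
deformed Laplacian. Loops, multiple edges, finite stabilizers and
infinite quotients of finite volume require no separate treatment.

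Section \ref{sec:prelim} contains the notation and an orbit-counting
lemma, and Section \ref{sec:zeta} introduces the zeta function. The
determinant formula is proved in Section \ref{sec:det}, and the
approximation theorem in Section \ref{sec:approx}. The latter section
depends only on the definitions, and can be read first.

\section{Preliminary results}\label{sec:prelim}

Graphs are understood in the sense of \cite{Serre}, so that loops and
multiple edges are allowed. Each oriented edge $e\in EX$ has an origin
$o(e)$ and a terminus $t(e)$ in $VX$, and a reverse $\ov e\neq e$. The
degree of a vertex is the number of edges leaving it. Throughout, $X$
is countable and connected, with maximal degree $d<\infty$. We leave
aside the point and the segment, for which all is trivial, and so
assume $d\ge2$.

A path $(e_1,\dots,e_m)$ is \emph{proper} if $e_{i+1}\ne\ov e_i$ for
$1\le i<m$. At most $d(d-1)^{m-1}$ proper paths of length $m\ge1$ leave
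any given vertex. A closed proper path is \emph{reduced} if also
$e_1\ne\ov e_m$, and $\cc_m$ denotes the set of reduced closed paths of
length $m\geq1$. A \emph{prime cycle} is a reduced closed path which is
not a power of a shorter one, taken up to cyclic shift. We write $\cp$
for the set of prime cycles, and $|C|$ for the length of $C\in\cp$.

Let $\G$ be a countable group of automorphisms of $X$, acting without
inversions and with finite vertex stabilizers. Paths and cycles then
have finite stabilizers too. For a countable $\G$-set $S$ with finite
stabilizers $\G_x$, put
$$
\vol(S):=\sum_{[x]\in S/\G}\frac1{|\G_x|}.
$$
This quantity is additive on disjoint invariant subsets, and is
preserved by equivariant bijections. We assume that $\vol(VX)<\infty$,
and fix a set $\cf_0$ of representatives for $VX/\G$. The following
form of the orbit--stabilizer theorem is standard.

\begin{Lemma}\label{lem:orbit}
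Let $\pi:S\to S'$ be an equivariant map of countable $\G$-sets with
finite stabilizers, and let $h\ge0$ be an invariant function on $S$.
Then
$$
\sum_{[x]\in S/\G}\frac{h(x)}{|\G_x|}
=\sum_{[y]\in S'/\G}\frac1{|\G_y|}\sum_{x\in\pi^{-1}(y)}h(x).
$$
The same holds for complex $h$, if the sums for $|h|$ are finite.
\end{Lemma}

\begin{proof}
The $\G$-orbits lying over $[y]$ correspond to the $\G_y$-orbits in
$\pi^{-1}(y)$, and the $\G_y$-orbit of $x$ has $|\G_y|/|\G_x|$
elements. The complex case follows by linearity.
\end{proof}

For a bounded operator $B$ on $\ell^2(VX)$ which commutes with $\G$,
set
$$
\Tr B:=\sum_{v\in\cf_0}\frac{B(v,v)}{|\G_v|}.
$$
This functional is norm continuous, and $\Tr(BB')=\Tr(B'B)$. To see the
latter, apply the lemma to the two projections $VX\times VX\to VX$ and
to $h(v,w)=B(v,w)B'(w,v)$; the sums converge absolutely by the
Cauchy--Schwarz inequality. Applying the lemma instead to the map which
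sends a path to its origin, we get
\begin{equation}\label{eq:vol}
\vol(S)=\sum_{v\in\cf_0}\frac1{|\G_v|}\,
\bigl|\{\text{paths in $S$ with origin $v$}\}\bigr|
\end{equation}
for every invariant set $S$ of paths.

\section{The Zeta function}\label{sec:zeta}

In this section we recall the definition of the zeta function, and
relate it to the numbers $N_m:=\vol(\cc_m)$.

\begin{Dfn}[Zeta function]
Let $R$ be the smaller of $1$ and the radius of convergence of
$\sum_{[C]\in\cp/\G}u^{|C|}/|\G_C|$. For $|u|<R$, set
$$
Z_{X,\G}(u):=\prod_{[C]\in\cp/\G}(1-u^{|C|})^{-1/|\G_C|}.
$$
More precisely, $Z_{X,\G}$ is the exponential of the holomorphic
function
\begin{equation}\label{eq:euler}
\log Z_{X,\G}(u):=\sum_{[C]\in\cp/\G}\frac{L(u^{|C|})}{|\G_C|},
\qquad L(z):=\sum_{k\ge1}\frac{z^k}{k}.
\end{equation}
The series converges absolutely and locally uniformly, because
$|L(z)|\le|z|/(1-|z|)$. For a finite graph $K$, the function $Z_K$ is
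defined in the same way, with the trivial group.
\end{Dfn}

\begin{Prop}\label{prop:series}
We have $R\ge1/(d-1)$ and, for $|u|<1/(d-1)$,
$$
\log Z_{X,\G}(u)=\sum_{m\ge1}\frac{N_m}{m}\,u^m .
$$
\end{Prop}

\begin{proof}
Each element of $\cc_m$ winds around a unique prime cycle $C$, whose
length divides $m$. Each such $C$ arises from exactly $|C|$ elements of
$\cc_m$. By Lemma \ref{lem:orbit}, $N_m$ is therefore the sum of
$|C|/|\G_C|$ over the classes $[C]$ with $|C|$ dividing $m$, and so
$$
\sum_{m\ge1}\frac{N_m}{m}\,u^m
=\sum_{[C]\in\cp/\G}\frac1{|\G_C|}\sum_{k\ge1}\frac{u^{k|C|}}{k}.
$$
By \eqref{eq:vol}, $N_m\le d(d-1)^{m-1}\vol(VX)$. Hence both sides
converge absolutely for $|u|<1/(d-1)$, which gives both claims.
\end{proof}

\section{The determinant formula}\label{sec:det}

Let $A(v,w)$ be the number of edges from $v$ to $w$, and let $Q$ be
multiplication by $\deg-1$. Write
$$
f(u):=uA-u^2Q,\qquad \Delta(u):=I-f(u),\qquad
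\alpha:=\frac{d+\sqrt{d^2+4d}}2 .
$$
We have $\|A\|\le d$, $\|Q\|\le d-1$ and $d/\alpha+d/\alpha^2=1$. Thus
$\|f(u)\|<1$ for $|u|<1/\alpha$. On this disc, the analytic determinant
of \cite{GIL}, taken with the principal logarithm, is
\begin{equation}\label{eq:det}
\Det\Delta(u)=\exp\Tr\log\Delta(u)
=\exp\Bigl(-\sum_{k\ge1}\frac{\Tr f(u)^k}{k}\Bigr).
\end{equation}
We may take \eqref{eq:det} as its definition. The $L^2$-Euler
characteristic is
$$
\chi:=\vol(VX)-\tfrac12\vol(EX)=-\tfrac12\Tr(Q-I),
$$
where the second equality follows from \eqref{eq:vol}.

\begin{Thm}[Determinant formula]\label{thm:det}
For $|u|<1/\alpha$,
$$
Z_{X,\G}(u)^{-1}=(1-u^2)^{-\chi}\,\Det\Delta(u).
$$
\end{Thm}

The proof rests on one lemma. Let $A_m(v,w)$ be the number of proper
paths of length $m$ from $v$ to $w$, so that $A_0=I$ and $A_1=A$. For
$m\ge1$ this matrix is symmetric and nonnegative, with row sums at most
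$d(d-1)^{m-1}$, so its norm obeys the same bound. Put $A_{-1}:=0$ and
$N_0:=N_{-1}:=0$.

\begin{Lemma}\label{lem:rec}
For every $m\ge1$,
\begin{itemize}
\item[$(i)$] $A_m=A_{m-1}A-A_{m-2}Q-\delta_{m,2}I$,
\item[$(ii)$] $N_m-N_{m-2}=\Tr(A_{m-1}A-2A_{m-2}Q)-2\chi\,\delta_{m,2}$.
\end{itemize}
\end{Lemma}

\begin{proof}
$(i)$ The case $m=1$ is clear. For $m\ge2$, the entry $(A_{m-1}A)(v,w)$
counts the paths $(e_1,\dots,e_m)$ from $v$ to $w$ whose first $m-1$
edges form a proper path. Such a path is proper unless
$e_m=\ov e_{m-1}$. In that case it consists of a proper path of length
$m-2$ from $v$ to $w$, followed by an edge $e_{m-1}$ and its reverse.
There are $\deg(w)-1$ choices for $e_{m-1}$ if $m\ge3$, and $\deg(w)$
choices if $m=2$.

$(ii)$ For $m\le2$ every closed proper path is reduced, so
$N_m=\Tr A_m$ and the claim follows from $(i)$. Let $m\ge3$, and let
$S$ be the set of closed paths $(e_1,\dots,e_m)$ whose first $m-1$
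edges form a proper path. The last edge can spoil reducedness at either
of its ends. That is, $\cc_m=S\setminus(S'\cup S'')$, where $S'$ and
$S''$ are the subsets of $S$ defined by
$$
S':\ e_m=\ov e_{m-1},\qquad\qquad S'':\ e_m=\ov e_1 .
$$
By \eqref{eq:vol} and the count made in $(i)$,
$$
\vol(S)=\Tr(A_{m-1}A),\qquad \vol(S')=\Tr(A_{m-2}Q).
$$
The equivariant involution
$(e_1,\dots,e_m)\mapsto(\ov e_{m-1},\dots,\ov e_1,\ov e_m)$ of $S$
exchanges $S'$ and $S''$, so $\vol(S'')=\vol(S')$. Finally,
$S'\cap S''$ consists of the paths $(e_1,\dots,e_{m-2},e_1,\ov e_1)$
with $(e_1,\dots,e_{m-2},e_1)$ proper, which means that
$(e_1,\dots,e_{m-2})\in\cc_{m-2}$. Hence $\vol(S'\cap S'')=N_{m-2}$,
and inclusion--exclusion gives $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $|u|<1/\alpha$, and note that $1/\alpha<1/(d-1)$. By Lemma
\ref{lem:rec}\,$(i)$,
$$
\sum_{m\ge0}A_mu^m=(1-u^2)\,\Delta(u)^{-1}.
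$$
Multiply $(ii)$ by $u^{m-1}$, sum over $m\ge1$, and divide by $1-u^2$.
Since $A-2uQ=f'(u)$, the result is
$$
\sum_{m\ge1}N_mu^{m-1}
=\Tr\bigl(\Delta(u)^{-1}f'(u)\bigr)-\frac{2\chi u}{1-u^2}.
$$
The left side is the derivative of $\log Z_{X,\G}$, by Proposition
\ref{prop:series}. The trace property gives
$(\Tr f^k)'=k\Tr(f^{k-1}f')$, so the right side is the derivative of
$$
\sum_{k\ge1}\frac{\Tr f(u)^k}{k}+\chi\log(1-u^2).
$$
Both functions vanish at $0$, hence they coincide. By \eqref{eq:det},
this is the assertion.
\end{proof}

\section[Approximation in the amenable case]{Approximation by finite
graphs in the amenable case}\label{sec:approx}

From now on, $X$ is infinite and $\G$ acts freely, with finite
quotient. Fix a finite connected subgraph $F$ which meets every orbit
of edges, for instance the fundamental domain of \cite{GIL}. Choose
$\cf_0\subset VF$, and put $a:=|\cf_0|$ and $b:=|VF|$. Each class of
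prime cycles has a representative passing through $\cf_0$, so there are
at most $a\,d(d-1)^{m-1}$ classes of length $m$. This shows directly
that $R\ge1/(d-1)$.

\begin{Dfn}
The \emph{boundary} $\partial K$ of a subgraph $K$ is the set of
vertices of $K$ which are the origin of an edge of $X$ not in $K$. A
\emph{F\o lner sequence} in $X$ is a sequence of nonempty finite
subgraphs $K_n$ such that $|\partial K_n|/|VK_n|\to0$.
\end{Dfn}

For an induced subgraph, $\partial K$ is the set $\cf K$ of vertices of
$K$ adjacent to $VX\setminus VK$, which is the boundary used in
\cite{GIL}. So every amenable exhaustion in the sense of
\cite[Definition 6.1]{GIL} is a F\o lner sequence, once its members are
regarded as induced subgraphs, as they are in the proof given there
(see Remark \ref{rem:induced}). The exhaustions constructed in
\cite[Theorem 6.2]{GIL} are F\o lner sequences whether they are induced
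or not, by the next proposition.

Recall F\o lner's criterion \cite{Folner}: a countable amenable group
$\G$ is the increasing union of finite sets $E_n$ such that
$|E_ng\setminus E_n|/|E_n|\to0$ for every $g\in\G$.

\begin{Prop}
If $\G$ is amenable and the sets $E_n$ are as above, then the subgraphs
$K_n:=\bigcup_{\g\in E_n}\g F$ increase to $X$ and form a F\o lner
sequence.
\end{Prop}

\begin{proof}
The first claim is clear. Choose a finite set $S\subset\G$ such that
$\bigcup_{g\in S}gF$ contains every edge with origin in $VF$. A vertex
of $\partial K_n$ has the form $\g v$, with $v\in VF$, $\g\in E_n$ and
$\g S\not\subset E_n$. Hence
$|\partial K_n|\le b\sum_{g\in S}|E_ng\setminus E_n|=o(|E_n|)$, while
$|VK_n|\ge|E_n|$.
\end{proof}

Let $K$ be a nonempty finite subgraph. If $Y$ is a nonempty subgraph or
a cycle, let $\nu_K(Y)$ be the number of $\g\in\G$ such that $\g Y$
lies in $K$. It depends only on the orbit of $Y$.

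\begin{Lemma}\label{lem:translates}
For every prime cycle $C$,
$$
\Bigl|\,\nu_K(C)-\frac{|VK|}{a}\Bigr|\le(b+|C|)\,|\partial K| .
$$
\end{Lemma}

\begin{proof}
Translate $C$ so that it meets $F$. Then $H:=F\cup C$ is a connected
subgraph with at most $b+|C|$ vertices. We claim that, for every
nonempty subgraph $Y\subset H$,
$$
\nu_K(H)\le\nu_K(Y)\le\nu_K(H)+|VH|\,|\partial K| .
$$
The first inequality is obvious. For the second, suppose that
$\g Y\subset K$ but $\g H\not\subset K$. Being connected, $\g H$ must
contain a vertex of $\partial K$. Since the action is free, at most
$|VH|\,|\partial K|$ elements $\g$ send a vertex of $H$ into
$\partial K$.

Thus $\nu_K(C)$ and the $a$ numbers $\nu_K(v)$, $v\in\cf_0$, all lie in
one interval of length $(b+|C|)|\partial K|$. Now $\nu_K(v)$ is the
number of vertices of $K$ in the orbit of $v$. So the mean of these $a$
numbers is $|VK|/a$, and it lies in the same interval.
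\end{proof}

\begin{Thm}[Approximation by finite graphs]\label{thm:approx}
For every F\o lner sequence $\{K_n\}$ in $X$,
$$
Z_{X,\G}(u)=\lim_{n\to\infty}Z_{K_n}(u)^{|\cf_0|/|VK_n|},
$$
uniformly on compact subsets of the disc $|u|<R$, which contains the
disc $|u|<1/(d-1)$. More precisely, for every nonempty finite subgraph
$K$ and for $|u|\le r<R$,
\begin{equation}\label{eq:rate}
\Bigl|\frac{a}{|VK|}\log Z_K(u)-\log Z_{X,\G}(u)\Bigr|
\le\frac{|\partial K|}{|VK|}\cdot\frac{a}{1-r}
\sum_{[C]\in\cp/\G}\frac{(b+|C|)\,r^{|C|}}{|\G_C|}<\infty .
\end{equation}
\end{Thm}

\begin{proof}
The prime cycles of $K$ are the prime cycles of $X$ which lie in $K$,
and exactly $\nu_K(C)/|\G_C|$ of them belong to the class $[C]$. Hence
$$
\log Z_K(u)=\sum_{[C]\in\cp/\G}\nu_K(C)\,\frac{L(u^{|C|})}{|\G_C|}.
$$
This converges absolutely for $|u|<R$, because $\nu_K(C)\le|VK|$.
Multiply by $a/|VK|$ and subtract \eqref{eq:euler}. Lemma
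\ref{lem:translates} and the bound $|L(u^{|C|})|\le r^{|C|}/(1-r)$ then
give \eqref{eq:rate}. The sum in \eqref{eq:rate} is finite, since a
power series and its derivative have the same radius of convergence.
Taking $K=K_n$ and exponentiating, we obtain the limit.
\end{proof}

\begin{rem}
The disc in \cite[Theorem 6.6]{GIL} has radius
$1/(d+\sqrt{d^2+2(d-1)})$, which is less than $R/2$. If $R<1$, the
logarithms in \eqref{eq:rate} cannot converge locally uniformly on a
disc of radius larger than $R$ about $0$. Indeed, the Taylor
coefficients of $\log Z_{X,\G}$ dominate those of
$\sum_{[C]}u^{|C|}/|\G_C|$, so $\log Z_{X,\G}$ has no holomorphic
extension to such a disc.
\end{rem}

\begin{rem}\label{rem:induced}
The proof in \cite{GIL} takes the compression of $A$ to $\ell^2(VK_n)$
as the adjacency matrix of $K_n$, and so treats $K_n$ as induced. Some
such convention is necessary: for subgraphs which are not induced, the
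condition $|\cf K_n|/|VK_n|\to0$ does not imply convergence.

For example, let $\G=\bz^2$ act on the square lattice, and let $F$
consist of the edges joining $(0,0)$ to $(1,0)$ and to $(0,1)$. Put
$B_n:=[-n,n]^2\cap\bz^2$, and let $E_n$ consist of $B_n$ together with
the points of $B_{n^2}$ whose coordinates have even sum. The graphs
$K_n:=E_n+F$ increase to $X$, and
$B_{n^2-1}\subset VK_n\subset B_{n^2+1}$, so $|\cf K_n|/|VK_n|\to0$.
If the unit square with lower left corner $p$ lies in $K_n$, then both
$p$ and $p+(1,0)$ belong to $E_n$, so one of them belongs to $B_n$.
Thus $K_n$ contains only $O(n^2)$ unit squares. The coefficient of
$u^4$ in $|VK_n|^{-1}\log Z_{K_n}$ therefore tends to $0$, whereas in
$\log Z_{X,\G}$ it equals $2$.
\end{rem}

\end{document}
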